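\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\fu{\mathfrak{u}}
\def\Et{\tilde{E}}
\def\Ed{E^{\dagger}}
\def\Gd{\Gamma^{\dagger}}

\DeclareMathOperator{\alge}{alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
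\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\begin{document}

\title{Frobenius modules, parabolicity, and Dwork's excellent lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The unit root part of an overconvergent $F$-isocrystal is seldom
overconvergent. Dwork found examples in which its Frobenius matrix becomes
overconvergent for a special, ``excellent'', lift of Frobenius. We determine
when such a lift exists on a dense open subset of the base, for any step of the
slope filtration of a semisimple overconvergent $F$-isocrystal in any
dimension. For $\QQ_p$-coefficients and $p>2$, the condition is that the
unipotent radical of the stabilizer of the step have slope $-1$ and that a
Kodaira--Spencer map be surjective. The proof rests on two theorems about
Frobenius structures on their own. First, the parabolicity theorem holds
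without a connection, for every Frobenius lift. Second, forgetting the
connection shrinks a reductive monodromy group to a parabolic subgroup whose
codimension is at most the dimension of the base.
\end{abstract}

\section{Introduction: excellent lifts}

The Frobenius structure of an $F$-isocrystal can be written down only after
choosing a lift $\sigma$ of the Frobenius map of the base. The connection
identifies the results of different choices; once it is forgotten, one is left
with a Frobenius module which really depends on $\sigma$. Kedlaya
\cite{bib:kedj} showed that de~Jong's full faithfulness theorem \cite{bib:dej}
survives this loss for every $\sigma$. In this paper we ask how much of an
$F$-isocrystal its Frobenius module remembers in general, and how the answer
varies with $\sigma$.

The oldest instance of the question is due to Dwork. The unit root part of the
Legendre family is not an overconvergent isocrystal, yet its Frobenius is
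overconvergent if $\sigma$ is the Deligne--Tate map \cite{bib:dw1}. Such a lift
makes Dwork's trace formula available for the unit root $L$-function, and it
underlies the theory of overconvergent modular forms. Dwork found lifts of this
kind for plane quartics and for some K3 surfaces \cite{bib:dw2}, and Abbes and
Mokrane \cite{bib:am} proved his conjecture that they exist for the universal
family of abelian varieties. On the other hand, Sperber \cite{bib:sperber}
showed that there are none for Kloosterman sums in several variables, and Dwork
and Ogus \cite{bib:do} showed that the Serre--Tate lift does not preserve the
locus of Jacobians in genus at least $4$. See \cite{bib:wan1, bib:wan2} for this
history. We know of no general criterion in the literature, and our main
purpose is to supply one.

We need some notation. Let $\calO$ be the ring of integers of a finite
extension of $\QQ_p$, with uniformizer $\pi$ and residue field $\FF_q$, and let
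$W(\cdot)$ denote Witt vectors relative to $\calO$. Let $X$ be a smooth
irreducible variety of dimension $d$ over a perfect field $k \supseteq \FF_q$.
We always allow $X$ to be replaced by a dense open subset. So let $A$ be a
weakly complete lift of an affine open of $X$, let $\Gd$ be the union of the
weak completions $A[1/f]^\dagger$ for $f \notin \pi A$, and let $\Gamma$ be the
$\pi$-adic completion of $\Gd$. These are discrete valuation rings with residue
field $k(X)$; write $\Ed \subset E$ for their fraction fields. A \emph{formal
lift} is an endomorphism of $\Gamma$ which extends the Frobenius of $W(k)$ and
lifts the $q$-power map. It is \emph{overconvergent} if it preserves some
$A[1/f]^\dagger$.

An overconvergent $F$-isocrystal on $X$ gives an $\Ed$-vector space $M$ with an
integrable connection. Every formal lift $\sigma$ gives a horizontal
$\sigma$-linear map $F_\sigma$ on $M_E = M \otimes E$, which preserves $M$ if
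$\sigma$ is overconvergent. By a \emph{tensor construction} on $M$ we mean a
finite direct sum of spaces $M^{\otimes a} \otimes (M^\vee)^{\otimes b}$. The
\emph{monodromy group} $G = G(M)$ is the subgroup of $\GL(M)$ stabilizing all
horizontal Frobenius-stable subspaces of all tensor constructions. It is
reductive if $M$ is semisimple.

Let $S$ be a step of the slope filtration of $M_E$, for instance the unit root
part. Following the usage of \cite{bib:wan2}, call an overconvergent lift
$\sigma$ \emph{excellent} for $S$ if $(S, F_\sigma)$ descends to $\Ed$, that is,
if $F_\sigma$ has a matrix over $\Ed$ in some basis of $S$. (An overconvergent
lift preserving a Hodge filtration complementary to $S$, as in Dwork's examples,
is excellent in this sense.)

\begin{theorem} \label{thm:main}
Let $M$ be a semisimple overconvergent $F$-isocrystal on $X$ and let $S$ be a
step of the slope filtration of $M_E$. Let $Q \subseteq G_E$ be the parabolic
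subgroup stabilizing $S$, and let $\fu \subseteq \End(M_E)$ be the Lie algebra
of its unipotent radical. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is an excellent lift for $S$.
\item[(b)] For some overconvergent lift $\sigma$, the line $(\det S, F_\sigma)$
descends to $\Ed$.
\item[(c)] For some overconvergent lift $\sigma$, the subspace $S$ has an
$F_\sigma$-stable complement defined over $\Ed$.
\item[(d)] For some formal lift $\tau$, the subspace $S$ has an $F_\tau$-stable
complement.
\end{enumerate}
They imply that $\dim G_E/Q \leq d$ and, if $\calO = \ZZ_p$, that $\fu$ is
isoclinic of slope $-1$. If $\calO = \ZZ_p$ and $p>2$, they are equivalent to:
\begin{enumerate}
\item[(e)] $\fu$ is isoclinic of slope $-1$ and the Serre--Tate extension of $S$
is versal.
\end{enumerate}
\end{theorem}

If $\fu$ has slope $-1$ then it is abelian, so $G_E/Q$ is a flag variety of the
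kind attached to Shimura varieties. The Serre--Tate extension is then a
canonical extension of $E$ by $\fu$. Up to a twist it is the rational
Dieudonn\'e module of an ordinary $p$-divisible group, and versality means that
the Kodaira--Spencer map of some lattice is surjective modulo $p$
(Definition~\ref{def:versal}). Versality is automatic in rank $1$, so on curves
only the group and the slopes matter.

\begin{cor} \label{cor:curves}
Suppose that $X$ is a curve, $\calO = \ZZ_p$ and $p>2$. Then an excellent lift
for $S$ exists if and only if $\fu$ is zero, or is of rank $1$ and slope $-1$.
\end{cor}

The proof needs two general theorems about Frobenius modules. For the first we
allow $\calO$ to be the ring of integers of any nonarchimedean local field. A
\emph{base ring} is a noetherian flat $\calO$-algebra $A$ such that
$R = A/\pi A$ is a domain, together with an $\calO$-linear endomorphism $\sigma$
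lifting the $q$-power map, of one of the following types.
\begin{enumerate}
\item[(A)] $A$ is $\pi$-adically complete, and the integral closure of $R$ in
any finite extension of $\Frac R$ is finite over $R$.
\item[(B)] $A$ is a quotient of $W(k)[x_1, \dots, x_n]^\dagger$, and $\sigma$
extends the Frobenius of $W(k)$.
\item[(C)] $\calO = \FF_q \llbracket \pi \rrbracket$, the ring $R$ is generated
over $\FF_q$ by $x_1, \dots, x_n$, and $A = R \otimes_{\FF_q} \calO$ with
$\sigma$ acting on $R$ by the $q$-power map.
\end{enumerate}
In each case $A$ is a domain. Put $L = \Frac A$ and let $E$ be the $\pi$-adic
completion of $L$. An \emph{$F$-module} over $L$ or $E$ is a finite-dimensional
vector space with a $\sigma$-linear map $F$ whose linearization is bijective.
Its monodromy group $G_\sigma(M)$ is the subgroup scheme of $\GL(M)$ stabilizing
all $F$-stable subspaces of all tensor constructions.

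\begin{theorem} \label{thm:parabolic}
Let $A$ be a base ring and $M$ an $F$-module over $L$. Then $G_\sigma(M_E)$ is
the stabilizer in $G_\sigma(M)_E$ of the slope filtration of $M_E$.
\end{theorem}

For overconvergent $F$-isocrystals, with their connections, this is Crew's
parabolicity conjecture. It was proved by D'Addezio \cite{bib:da2}, building on
Tsuzuki's work \cite{bib:tsuzuki} on the minimal slope conjecture. Our argument
uses neither a connection nor a reduction to curves. In type (A), it extends the
main theorem of \cite{bib:kedj} to normal bases of any dimension
(Corollary~\ref{cor:dejong}). In type (C), it applies to Anderson motives and
shtukas at any rational place, including the characteristic and infinity.

The second theorem compares the two monodromy groups. Return to the variety $X$.
A lift $\sigma$ makes the module $\Theta$ of vector fields into an $F$-module.
It also embeds $E$ into $\Et = W(k(X)^{\alge})[1/\pi]$, over which the slope
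filtration splits; let $P^- \subseteq G_{\Et}$ be the stabilizer of the
opposite, descending, filtration.

\begin{theorem} \label{thm:compare}
Let $M$ be an $F$-module over $\Ed$ for an overconvergent lift $\sigma$, or over
$E$ for a formal lift $\sigma$, equipped with an integrable connection for which
$F$ is horizontal. Then the subgroup $G_\sigma \subseteq G$ contains $P^-$ over
$\Et$, and the connection induces a surjection of $F$-modules
\[
\kappa \colon \Theta \to \Lie G / \Lie G_\sigma.
\]
In particular, if $G$ is reductive, then $G_\sigma$ is a parabolic subgroup of
codimension at most $d$.
\end{theorem}

The last section applies these results to curves of genus at least $4$, to
Kloosterman sums and to the mirror map. It also shows that full faithfulness for
overconvergent $F$-isocrystals, unlike parabolicity, does require the
connection.

\section{Initial observations}
\label{sec:initial}

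In this section we collect the standard facts that we will use.

Let $A$ be a base ring, put $K = \Frac R$, and let $\Gamma$ be the valuation
ring of $E$. The completed direct limit of $\Gamma$ along $\sigma$ is
$W(K^{\perf})$. This embeds $E$ into $\Et = W(K^{\alge})[1/\pi]$, carrying
$\sigma$ to the Witt vector Frobenius, which we also call $\sigma$. The same
construction applies to any formal lift. For an $F$-module $V$, the
Dieudonn\'e--Manin theorem gives a decomposition
$V_{\Et} = \bigoplus_{s \in \QQ} V^s$ compatible with morphisms, tensor products
and duals. If $s = a/b$, the solutions of $F^b v = \pi^a v$ form a vector space
over the fixed field of $\sigma^b$, and a basis of this space is a basis of
$V^s$ over $\Et$. The sums $V^{\leq s}$ descend to $E$, where they form the slope
filtration; see \cite[Chapter~14]{bib:kebook}. The sums $V^{>s}$ need not
descend. We regard $0$ as isoclinic of every slope.

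If $V$ is an $F$-module over $L$ and $S \subseteq V_E$ is a sub-$F$-module, the
\emph{hull} of $S$ is the smallest $L$-subspace $H \subseteq V$ with
$S \subseteq H_E$. Its annihilator consists of the elements of $V^\vee$ which
vanish on $S$. Hence $H$ is $F$-stable, and the restriction map
$H^\vee \to S^\vee$ is injective. For the same reason, if $V$ has a connection
and $S$ is horizontal, then so is $H$.

Now suppose that $\calO$ has characteristic $0$ and that $A$ lifts an open subset
of $X$. After shrinking $X$, choose \'etale coordinates $t_1, \dots, t_d \in A$,
and write $\partial_i$ for the dual derivations and $\nabla_i$ for their action
through a connection. We use the following facts about weakly complete algebras
\cite[\S 2]{bib:vdp}. The ring $\Gd$ is henselian, so $\Ed$ is algebraically
closed in $E$. Formal lifts correspond bijectively to choices of elements
$\sigma(t_i) \in t_i^q + \pi \Gamma$, and overconvergent lifts to choices in
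$t_i^q + \pi \Gd$. By Artin approximation,
\begin{equation} \label{eq:hensel}
\text{if $g \in (A[\eta_1, \dots, \eta_e]^\dagger)^e$ and
$g \equiv \eta \bmod \pi$, then $g$ has a zero in $A^e$.}
\end{equation}
The Frobenius maps of an overconvergent $F$-isocrystal for two lifts are related
by the Taylor formula
\begin{equation} \label{eq:taylor}
F_\tau(m) = \sum_{I} \frac{(\tau(t) - \sigma(t))^I}{I!} F_\sigma(\nabla^I m).
\end{equation}
Suppose that $\sigma$ is overconvergent and $m \in M$, and substitute $\pi\delta_i$
for $\tau(t_i) - \sigma(t_i)$, where the $\delta_i$ are variables. Then, after
shrinking $X$, the right side of \eqref{eq:taylor} has coordinates in
$A[\delta]^\dagger[1/\pi]$; see \cite[\S 2.5]{bib:berthelot}. By
\eqref{eq:taylor}, a horizontal subspace stable under one $F_\sigma$ is stable
under all of them. The slope filtration is horizontal, and neither it nor the
slopes depend on the lift.

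\begin{lemma} \label{lem:theta}
For any formal lift $\sigma$, the map $d\sigma$ makes
$\Omega^1 = \bigoplus E\, dt_i$ into an $F$-module with positive slopes. Thus its
dual $\Theta$ has negative slopes. If $\calO = \ZZ_p$, the lattice
$\bigoplus \Gamma \partial_i$ is spanned by its image under $pF$, so $\Theta$ is
isoclinic of slope $-1$.
\end{lemma}
\begin{proof}
The extension $E/\sigma(E)$ is finite and separable, so a continuous derivation
killing $W(k)$ and the $\sigma(t_i)$ is zero. Hence the $d\sigma(t_i)$ form a
basis. They are divisible by $\pi$, so the slopes are positive. If
$\calO = \ZZ_p$, write $\sigma(t_i) = t_i^p + pu_i$. The exterior product of the
forms $p^{-1} d\sigma(t_i) = t_i^{p-1} dt_i + du_i$ differs by an exact form from
$(t_1 \cdots t_d)^{p-1} dt_1 \wedge \dots \wedge dt_d$, which is not exact modulo
$p$. So these forms are a basis of $\bigoplus \Gamma\, dt_i$. Now dualize.
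\end{proof}

Finally, we use some Tannakian formalism in characteristic $0$; see
\cite{bib:deligne} and \cite[\S 3.2]{bib:andre}. With or without a connection,
the subquotients of the tensor constructions on $M$ form a Tannakian category
over $\calO[1/\pi]$. The forgetful functor is a fibre functor over the base
field, and its automorphism group is the monodromy group defined above. The maps
between two objects which commute with this group are spanned over the base field
by morphisms. If $M$ is semisimple, then the group is reductive (possibly
disconnected) and every object is semisimple. Over any ring, the isomorphisms
between two fibre functors form a torsor under the automorphism group of either
one \cite[1.12, 1.13]{bib:deligne}.

\section{Witt vectors with growth conditions: linear disjointness}
\label{sec:witt}

Let $A$ be a base ring. We construct a subring $B$ of $W(K^{\alge})$ which
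contains the solutions of integral Frobenius equations, but is linearly disjoint
from $E$. The strategy goes back to \cite{bib:dej}. Our implementation is modeled
on Fontaine's treatment of modules of finite height \cite[\S B1]{bib:fontaine}.
In type (B) the ring consists of overconvergent Witt vectors, as in
\cite{bib:dlz}; in type (C) it is close to the ring of bounded series used by
Tamagawa \cite{bib:tamagawa}.

In types (B) and (C), let $A_m$ be the span over $W(k)$ or $\calO$, respectively,
of the monomials in the $x_j$ of degree at most $m$. In type (A) put $A_m = A$
for $m \geq 0$. In all types put $A_m = 0$ for $m<0$. Throughout this section,
$c$ denotes a nonnegative integer, required to be $0$ in types (A) and (C). Then
\begin{equation} \label{eq:growth}
A = \bigcup_{m,c} \Bigl\{ \sum_{i \geq 0} \pi^i a_i : a_i \in A_{m+ci} \Bigr\}.
\end{equation}

Let $R_m$ be the image of $A_m$ in $R$, and form the Rees ring
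$\calR = \bigoplus R_m T^m \subseteq R[T]$. This is $R[T]$ in type (A), and a
finitely generated domain over a field otherwise. So it is noetherian, and its
integral closure in $K'(T)$ is a finite $\calR$-module for every finite extension
$K'/K$. Let $\calR^+$ be its integral closure in an algebraic closure of
$K^{\alge}(T)$. For $m \geq 0$ put
\[
R_m^+ = \{ y \in K^{\alge} : yT^m \in \calR^+ \}, \qquad
B_{m,c} = \Bigl\{ \sum_{i \geq 0} \pi^i [y_i] : y_i \in R^+_{m+ci} \Bigr\},
\]
and let $B$ be the union of the $B_{m,c}$. We call $y_i$ the $i$-th \emph{digit}
of $\sum \pi^i [y_i]$.

Let $W_m$ be the set of $y \in W(K^{\alge})$ with all digits in $R_m^+$;
equivalently, $[T]^m y \in W(\calR^+)$. The $W_m$ form an increasing sequence of
additive groups with $W_m W_{m'} \subseteq W_{m+m'}$, and $B_{m,c}$ consists of the
sums $\sum \pi^i w_i$ with $w_i \in W_{m+ci}$. Hence $B_{m,c}$ is a $\pi$-adically
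closed additive group, and
\begin{equation} \label{eq:rules}
\begin{gathered}
B_{m,c} B_{m',c} \subseteq B_{m+m',c}, \qquad \sigma(B_{m,c}) = B_{qm,qc}, \\
B_{m,c} \cap \pi^i W(K^{\alge}) = \pi^i B_{m+ci,c}.
\end{gathered}
\end{equation}
In particular, $B$ is a ring.

\begin{lemma} \label{lem:embed}
There exists $c$ such that $A_m \subseteq B_{m,c}$ for all $m \geq 0$. Hence
$A \subseteq B$.
\end{lemma}
\begin{proof}
In type (A), the embedding of $A$ factors through its completed direct limit
$W(R^{\perf})$, which lies in $B_{0,0}$. In the other types it suffices to show
that $x_j \in B_{1,c}$. In type (C) this holds because $x_j$ is a Teichm\"uller
element.

In type (B), choose $c$ so that
$\sigma(x_j) = x_j^q + \sum_{i \geq 1} \pi^i P_{ij}(x)$ for polynomials $P_{ij}$ over
$W(k)$ of degree at most $ci$. Suppose that $x_j \equiv x_j' \pmod{\pi^h}$ with
$x'_j \in B_{1,c}$ for all $j$, as is the case for $h=1$. Then
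\[
\sigma(x_j) \equiv (x'_j)^q + \sum_{i \geq 1} \pi^i P_{ij}(x') \pmod{\pi^{h+1}}.
\]
By \eqref{eq:rules} the right side lies in $B_{q,c} \subseteq \sigma(B_{1,c})$, so
the supposition holds for $h+1$. As $B_{1,c}$ is closed, it contains $x_j$. The
last assertion follows from \eqref{eq:growth}.
\end{proof}

\begin{lemma} \label{lem:integral}
Let $\Phi$ be a square matrix over $B$ and let $b \geq 1$. If a column vector $v$
over $W(K^{\alge})$ satisfies $\sigma^b(v) = \Phi v$, then $v$ has entries in $B$.
\end{lemma}
\begin{proof}
Put $r = q^b$, and choose $m,c$ so that $\Phi$ has entries in $B_{m,c}$. We show by
induction on $i$ that the $i$-th digits of the entries of $v$ lie in $R^+_e$, where
$e = m+ci$. Write $v \equiv w + \pi^i [y] \pmod{\pi^{i+1}}$, where $w$ is formed
from the earlier digits and so has entries in $B_{m,c}$. Then
\[
\pi^i \bigl( \sigma^b[y] - \Phi [y] \bigr) \equiv \Phi w - \sigma^b(w)
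\pmod{\pi^{i+1}},
\]
and the right side has entries in $B_{rm,rc}$. Hence
$y_j^r = \sum_l \bar\Phi_{jl} y_l + z_j$ with $z_j \in R^+_{re}$. For
$Y_j = y_j T^e$ this reads
\[
Y_j^r = \sum_l \bigl( \bar\Phi_{jl} T^{(r-1)e} \bigr) Y_l + z_j T^{re}.
\]
The coefficients lie in $\calR^+$, because $(r-1)e \geq m$. Thus the
$\calR^+$-algebra generated by the $Y_j$ is spanned by the monomials with all
exponents less than $r$. So each $Y_j$ is integral over $\calR^+$, which means that
$y_j \in R_e^+$.
\end{proof}

\begin{prop} \label{prop:disjoint}
The subfields $E$ and $\Frac B$ of $\Et$ are linearly disjoint over $L$.
\end{prop}
\begin{proof}
Let $y_1, \dots, y_h \in B$ be linearly independent over $L$, and let $r$ be the
dimension of their span over $E$. We must show that $r \geq h$. The intersection $D$
of this span with $W(K^{\alge})$ is a free $\Gamma$-module of rank $r$. Its reduction
$D/\pi D$ is an $r$-dimensional $K$-subspace of $K^{\alge}$, so it lies in a finite
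extension $K'$ of $K$. Put $N = D \cap B$.

We claim that $N$ is finitely generated over $A$. Let $\bar N_m \subseteq K'$ be the
reduction of $\bigcup_c D \cap B_{m,c}$. By Lemma~\ref{lem:embed},
$\bigoplus \bar N_m T^m$ is an $\calR$-module. It lies in the integral closure of
$\calR$ in $K'(T)$, so it has finitely many generators $\bar e_j T^{m_j}$. Here
$e_j \in D \cap B_{m_j,c}$ for a suitable $c$. Given $y \in N$, enlarge $c$ if
necessary so that Lemma~\ref{lem:embed} applies and $y \in B_{m,c}$ for some $m$.

If $y' \in B_{m,c} \cap \pi^i D$, then the reduction of $\pi^{-i} y'$ lies in
$\bar N_{m+ci}$. It therefore equals $\sum_j \bar a_{ij} \bar e_j$ for some
$a_{ij} \in A_{m+ci-m_j}$, and by \eqref{eq:rules}
\[
y' - \pi^i \sum_j a_{ij} e_j \in B_{m,c} \cap \pi^{i+1} D.
\]
Starting from $y' = y$ and iterating, we get
$y = \sum_j \bigl( \sum_i \pi^i a_{ij} \bigr) e_j$. The coefficients lie in $A$ by
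\eqref{eq:growth}, which proves the claim.

It follows that $N \otimes_A A_{(\pi)}$ is finite free over the discrete valuation ring
$A_{(\pi)}$. Its rank is at least $h$, and equals the dimension of
$(N/\pi N) \otimes_R K$. But $N \cap \pi D = \pi N$ by \eqref{eq:rules}, so $N/\pi N$
injects into $D/\pi D$. Hence $h \leq r$.
\end{proof}

\section{Parabolicity without a connection}

For the overconvergent Cohen ring of $k((t))$, the next proposition is essentially
\cite[Corollary~8.2]{bib:dej}. For overconvergent $F$-isocrystals it is the central
statement of \cite{bib:tsuzuki} and \cite{bib:da2}, and the idea of deducing
parabolicity from it is D'Addezio's.

\begin{prop} \label{prop:hull}
Let $V$ be an $F$-module over $L$, and let $S \subseteq V_E$ be a nonzero isoclinic
sub-$F$-module with hull $H$. Then $S$ is the first step of the slope filtration of
$H_E$.
\end{prop}
\begin{proof}
Let $s = a/b$ be the least slope of $H$ and let $\mu$ be its multiplicity. The map
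$F' = \pi^{-a} F^b$ preserves a lattice in $H_{\Et}$. So the images of an
$A_{(\pi)}$-lattice of $H$ under all powers of $F'$ span a bounded submodule, which is
an $F'$-stable lattice. Choose a basis $e_j$ of it and write
$F' e_j = \sum_l \Phi_{jl} e_l$. Choose $g \in A \setminus \pi A$ such that $g\Phi$ has
entries in $A$, and a unit $u \in W(K^{\alge})$ with $\sigma^b(u) = gu$.

Let $\Sigma$ be the set of $\lambda \in H^\vee_{\Et}$ with $F^b \lambda = \pi^{-a} \lambda$.
It has dimension $\mu$ over the fixed field of $\sigma^b$. For $\lambda \in \Sigma$, the
vector $v = (\lambda(e_j))_j$ satisfies $\sigma^b(v) = \Phi v$, so
$\sigma^b(uv) = g\Phi \cdot uv$. By Lemma~\ref{lem:integral}, we have $u \in B$, and $uv$
has entries in $B[1/\pi]$. Hence $\Sigma \subseteq H^\vee \otimes_L \Frac B$.

Since $H^\vee \to S^\vee$ is injective, Proposition~\ref{prop:disjoint} shows that
\[
H^\vee \otimes_L \Frac B \to S^\vee \otimes_L \Frac B \to S^\vee \otimes_E \Et
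\]
is injective. So the solutions of $F^b \lambda = \pi^{-a} \lambda$ in $S^\vee_{\Et}$ form a
space of dimension at least $\mu$. Thus $S$ has slope $s$ and rank at least $\mu$,
which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
Let $P_\sigma$ be the stabilizer in $G_\sigma(M)_E$ of the slope filtration. It contains
$G_\sigma(M_E)$ by definition. Conversely, let $V$ be a tensor construction and let
$N \subseteq V_E$ be a sub-$F$-module of rank $r>0$. The line
$\wedge^r N \subseteq V_E^{\otimes r}$ is isoclinic, say of slope $s$. If $H$ is its hull,
Proposition~\ref{prop:hull} gives
\[
\wedge^r N = H_E \cap (V_E^{\otimes r})^{\leq s}.
\]
Both spaces on the right are stable under $P_\sigma$. Hence so is $\wedge^r N$, and
hence so is $N$.
\end{proof}

Proposition~\ref{prop:hull} remains true with $\Ed$ in place of $L$, for any
overconvergent lift, because $V$ and $H$ are defined over the fraction field of some
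$A[1/f]^\dagger$. Since the hull of a horizontal subspace is horizontal, the preceding
proof also recovers D'Addezio's theorem at the generic point. That is, for an
overconvergent $F$-isocrystal $M$,
\begin{equation} \label{eq:daddezio}
G(M_E) = P, \quad \text{the stabilizer in $G(M)_E$ of the slope filtration.}
\end{equation}
The next corollary likewise holds over both $L$ and $\Ed$. Its second part is the
minimal slope theorem.

\begin{cor} \label{cor:graph}
Let $V, V'$ be $F$-modules, let $S \subseteq V_E$ be an isoclinic sub-$F$-module, and
let $f \colon S \to V'_E$ be a nonzero morphism.
\begin{enumerate}
\item[(a)] If $V'$ is isoclinic, then $f$ extends to a morphism from the hull of $S$
to $V'$.
\item[(b)] If $V$ and $V'$ are irreducible, then $f$ extends to an isomorphism
$V \to V'$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $H \subseteq V \oplus V'$ be the hull of the graph of $f$, and let $s$ be the slope
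of $S$. By Proposition~\ref{prop:hull}, the graph is the whole part of $H_E$ of slope
$s$. It meets $V'_E$ trivially, so $s$ is not a slope of $H \cap V'$. As $s$ is a slope
of $V'$, either hypothesis forces $H \cap V' = 0$. Thus $H$ is the graph of a morphism
extending $f$, whose domain contains the hull of $S$.
\end{proof}

For $A = W(k)\llbracket t \rrbracket$, the following is the main theorem of
\cite{bib:kedj}. We will not need it later.

\begin{cor} \label{cor:dejong}
Let $A$ be of type (A), with $R$ normal. Let $M$ be a finite projective
$A[1/\pi]$-module with an isomorphism $F \colon \sigma^* M \to M$. If $v \in M \otimes E$
satisfies $Fv = \pi^\ell v$, then $v \in M$.
\end{cor}
\begin{proof}
We may assume that $\ell = 0$ and $v \neq 0$. For each height one prime of $R$, localize
$A$ at its preimage and complete $\pi$-adically. By normality and successive
approximation, $A$ is the intersection of these subrings of $\Gamma$. So we may assume
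that $R$ is a discrete valuation ring. Then $A$ is factorial and $A[1/\pi]$ is a
principal ideal domain.

Let $H \subseteq M \otimes L$ be the hull of $Ev$. Corollary~\ref{cor:graph} gives a
morphism $\lambda \colon H \to L$ with $\lambda(v) = 1$. The module $N = H \cap M$ is an
$F$-stable direct summand of $M$, so it is spanned by $F(N)$. Write
$\lambda(N) = (f/g) A[1/\pi]$, where $f, g \in A \setminus \pi A$ generate the unit ideal of
$A[1/\pi]$. This fractional ideal is also generated by $\sigma(f)/\sigma(g)$. Hence
$\sigma(f)/f$ and $\sigma(g)/g$ are units of $A$, and reduction modulo $\pi$ shows that $f$
and $g$ are units. So there is $m \in N$ with $\lambda(m) = 1$. By
Proposition~\ref{prop:hull}, the kernel of $\lambda$ has positive slopes, whence
$F^n m \to v$ as $n \to \infty$. Since $A[1/\pi]$ is closed in $E$, we get $v \in N$.
\end{proof}

\section{Restoring the connection}

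From now on $\calO$ has characteristic $0$ and we work on $X$. In this section we prove
Theorem~\ref{thm:compare}. Write $L$ for its base field $\Ed$ or $E$, and put
$\fg = \Lie G$ and $\fg_\sigma = \Lie G_\sigma$. Both are sub-$F$-modules of $\End(M)$, being
stabilizers of sub-$F$-modules, and $\fg$ is horizontal.

If $N$ is a sub-$F$-module of a tensor construction $V$, its \emph{second fundamental
form} is the linear map
\[
N \otimes \Theta \to V/N, \qquad v \otimes \partial \mapsto \nabla_\partial v.
\]
It is a morphism of $F$-modules, because $\nabla F = (F \otimes d\sigma) \nabla$.

\begin{lemma} \label{lem:opposite}
The group $G_\sigma$ contains $P^-$ over $\Et$.
\end{lemma}
\begin{proof}
By taking exterior powers, it suffices to show that $P^-$ stabilizes each $F$-stable
line $N_0$ in a tensor construction $V$. Let $s$ be its slope, and put
$N_{j+1} = N_j + \sum_i \nabla_i N_j$. Then $N_{j+1}/N_j$ is the image of the second
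fundamental form of $N_j$. By Lemma~\ref{lem:theta} and induction, each $N_j$ is a
sub-$F$-module and all slopes of $N_j/N_0$ are less than $s$. For large $j$ the space
$N_j$ is horizontal, hence $G$-stable. Therefore
$(N_0)_{\Et} = (N_j)_{\Et} \cap V^{\geq s}$ is stable under $P^-$.
\end{proof}

\begin{lemma} \label{lem:derivation}
For each $\partial \in \Theta$ there is an additive map $D \colon M \to M$ with
$D(am) = \partial(a) m + a D(m)$ whose extension to tensor constructions preserves every
sub-$F$-module.
\end{lemma}
\begin{proof}
Consider the Tannakian category generated by the $F$-module $M$, without its
connection. Base change along the homomorphisms $a \mapsto a$ and
$a \mapsto a + \epsilon \partial(a)$ gives two fibre functors over
$L[\epsilon]/(\epsilon^2)$. The isomorphisms from the second to the first form a torsor
under $G_\sigma$. This torsor is smooth, so the identity modulo $\epsilon$ lifts to an
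isomorphism. On $M$ it has the form $m \otimes 1 \mapsto m + \epsilon D(m)$, and $D$ has
the required properties.
\end{proof}

Such a $D$ is unique up to an element of $\fg_\sigma$. The linear map $\nabla_\partial - D$
preserves every horizontal sub-$F$-module, so it lies in $\fg$. We define
$\kappa(\partial)$ to be its class in $\fg/\fg_\sigma$. For every sub-$F$-module
$N \subseteq V$, the composite
\begin{equation} \label{eq:sff}
\Theta \stackrel{\kappa}{\longrightarrow} \fg/\fg_\sigma \longrightarrow \Hom(N, V/N)
\end{equation}
is the second fundamental form of $N$. The second arrows, for varying $N$, are
morphisms of $F$-modules and are jointly injective. Hence $\kappa$ is a morphism of
$F$-modules.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
It remains to show that $\kappa$ is surjective. Choose $D_i$ for $\partial_i$ as in
Lemma~\ref{lem:derivation}, put $\theta_i = \nabla_i - D_i$, and let $\fh \subseteq \fg$ be the
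span of $\fg_\sigma$ and the $\theta_i$. This is the preimage of $\kappa(\Theta)$, so it is a
sub-$F$-module of $\End(M)$. It is therefore stable under brackets with $\fg_\sigma$ and
with the $D_i$. The commutator $[D_i, D_j]$ is linear and preserves all sub-$F$-modules,
so it lies in $\fg_\sigma$. Integrability gives
\[
0 = [\nabla_i, \nabla_j] = [D_i, D_j] + [D_i, \theta_j] + [\theta_i, D_j] + [\theta_i, \theta_j],
\]
whence $[\theta_i, \theta_j] \in \fh$. Thus $\fh$ is a Lie subalgebra, and it is stable under
brackets with $\nabla_i = D_i + \theta_i$. Being a horizontal sub-$F$-module, $\fh$ is
$G$-stable, so it is an ideal of $\fg$.

Let $\nu$ be the endomorphism of $M_{\Et}$ which acts on $M^s$ as multiplication by $s$.
It preserves all sub-$F$-modules of tensor constructions, so
$\nu \in (\fg_\sigma)_{\Et}$. Hence the ideal $\fh_{\Et}$ contains
$[\nu, \fg_{\Et}] = \bigoplus_{s \neq 0} \fg^s$. It contains $\fg^0$ by
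Lemma~\ref{lem:opposite}. So $\fh = \fg$.

Finally, a multiple of $\nu$ comes from a cocharacter of $G_{\Et}$, and $P^-$ is the
subgroup attached to this cocharacter, with Lie algebra $\fg^{\geq 0}$. It is parabolic
if $G$ is reductive.
\end{proof}

\begin{cor} \label{cor:horizontal}
Let $M$ be a semisimple overconvergent $F$-isocrystal on $X$, and suppose that $\fg$ has
no proper parabolic subalgebra of codimension at most $d$. Then for every overconvergent
lift $\sigma$, every $F_\sigma$-stable subspace of a tensor construction on $M$ or on $M_E$
is horizontal.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:compare} we have $\fg_\sigma = \fg$, so over $\Ed$ the maps
\eqref{eq:sff} vanish. Over $E$, it is enough to treat a line. By
Proposition~\ref{prop:hull}, the line is a step of the slope filtration of its hull, and
we have just seen that the hull is horizontal.
\end{proof}

\section{Excellent lifts: descent of splittings}

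We now prove the part of Theorem~\ref{thm:main} which does not involve (e). Write
$S = M_E^{\leq s}$, $r = \rank S$ and $n = \rank M$; we may assume that $0 < r < n$. Put
$\fq = \Lie Q$. It is a horizontal sub-$F$-module of $\fg_E$. So is $\fu$, which is the
orthogonal complement of $\fq$ for the trace form.

Each formal lift $\tau$ gives an embedding $E \to \Et$ and a complement $M^{>s}$ of
$S_{\Et}$. This is the only $F_\tau$-stable complement, so (d) holds for $\tau$ exactly when
$M^{>s}$ is defined over $E$. Let $\fq^- \subseteq \fg_{\Et}$ be the stabilizer of $M^{>s}$.

\begin{lemma} \label{lem:roots}
The parabolic subalgebras $\fq_{\Et}$ and $\fq^-$ are opposite. In particular,
$\fg_{\Et} = \fu_{\Et} \oplus \fq^-$.
\end{lemma}
\begin{proof}
Over an algebraic closure, choose a maximal torus whose Lie algebra contains $\nu$. It
acts on $\det S$ by a character $\chi$, and on $\det M^{>s}$ by $\det - \chi$. Each of these
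lines is stabilized by a parabolic subgroup. So a root $\alpha$ occurs in $\fq$ if and only
if $\langle \chi, \alpha^\vee \rangle \geq 0$, and it occurs in $\fq^-$ if and only if
$\langle \chi, \alpha^\vee \rangle \leq 0$.
\end{proof}

Clearly (c) implies (a) and (d), and (a) implies (b).

\begin{prop} \label{prop:bc}
If an overconvergent lift $\sigma$ satisfies (b), then it satisfies (c).
\end{prop}
\begin{proof}
Let $\det S \cong N_E$, where $N$ is an $F$-module over $\Ed$. By
Corollary~\ref{cor:graph}, this isomorphism extends to a morphism $H \to N$, where
$H \subseteq \wedge^r M$ is the hull of $\det S$. The hull is horizontal, so it is a direct
summand of $\wedge^r M$ by semisimplicity. We obtain a nonzero morphism of $F$-modules
$\lambda \colon \wedge^r M \to N$. The slope of $N$ occurs in $\wedge^r M$ with multiplicity $1$.
Hence over $\Et$, the map $\lambda$ agrees up to a scalar with the determinant of the
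projection $M_{\Et} \to M_{\Et}/M^{>s}$. It follows that
\[
M^{>s} = \{ m : \lambda(m \wedge w) = 0 \text{ for all } w \in \wedge^{r-1} M \},
\]
and this space is defined over $\Ed$.
\end{proof}

To deduce (c) from (d), we will move the complement slightly to make it overconvergent,
and then correct the lift. The complement must be moved within the following variety.

\begin{lemma} \label{lem:Y}
The Grassmannian of $(n-r)$-planes in $M$ has a smooth closed subvariety $Y$, defined over
$\Ed$, such that for every formal lift $\tau$ the set $Y(E)$ is stable under $F_\tau$, and
$Y_{\Et}$ is the $G$-orbit of $M^{>s}$.
\end{lemma}
\begin{proof}
Put $V = \wedge^{n-r} M$. For $j \geq 1$, the greatest slope of $V^{\otimes j}$ has multiplicity
$1$. So it occurs in exactly one irreducible horizontal sub-$F$-module $V_j$. The
endomorphisms of $V_j$ form a division algebra, which acts on the rank $1$ top slope
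quotient of $(V_j)_E$ and therefore equals $\calO[1/\pi]$. Thus $V_j$ is an absolutely
irreducible representation of $G$.

Define $Y \subseteq \PP(V)$ by the conditions $v^{\otimes j} \in V_j$ for all $j$. Every $F_\tau$
preserves these conditions. Given $\tau$, let $v_0$ span $\det M^{>s}$. Then $v_0^{\otimes j}$
lies in $(V_j)_{\Et}$, and its $G$-orbit spans this space. So the equations of $Y$ are
exactly the homogeneous forms vanishing on the orbit of $v_0$. The orbit in $\PP(V)$ is
closed, because the stabilizer is parabolic. Hence it equals $Y_{\Et}$.
\end{proof}

\begin{lemma} \label{lem:submersive}
Let $\tau$ be a formal lift and $C \in Y(E)$ an $F_\tau$-stable complement of $S$. Then the
second fundamental form $\Theta \to \Hom(C, M_E/C)$ has image $T_C Y$, and $T_C Y \cong \fu$ as
an $F_\tau$-module.
\end{lemma}
\begin{proof}
The tangent space $T_C Y$ is the image of $\fg_E$ in $\Hom(C, M_E/C)$. By
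Lemma~\ref{lem:roots}, $\fu$ maps isomorphically onto it. Now apply
Theorem~\ref{thm:compare} to $M_E$ and $\tau$. By \eqref{eq:daddezio} and \eqref{eq:sff}, the
image of the second fundamental form is the image of $\Lie P$. Since
$\fu \subseteq \Lie P \subseteq \fg_E$, this image is $T_C Y$.
\end{proof}

Thus (d) makes $\fu$ a quotient of $\Theta$. It follows that
$\dim G_E/Q = \dim \fu \leq d$. If $\calO = \ZZ_p$, it also follows from Lemma~\ref{lem:theta}
that $\fu$ has slope $-1$.

\begin{prop} \label{prop:dc}
Condition (d) implies condition (c).
\end{prop}
\begin{proof}
Let $\tau$ and $C$ be as in Lemma~\ref{lem:submersive}, and put $e = \dim Y$. Order a basis
of $M$ so that each subspace $C'$ near $C$ is spanned by the columns of a unique
$n \times (n-r)$ matrix $y$ whose top block is the identity. Some $e$ of the remaining
entries form \'etale coordinates $\rho$ on $Y$ at $C$. Choose a $\pi$-adic neighborhood
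$\calN$ of $C$ in $Y(E)$, consisting of complements of $S$, which $\rho$ maps
homeomorphically onto an open subset of $E^e$. A point of $\calN$ near $C$ with
coordinates $\rho$ in $\Ed$ is algebraic over $\Ed$, hence rational. So $C$ is a limit of
points of $Y(\Ed)$. Likewise $\tau$ is a limit of overconvergent lifts, if we measure the
distance between lifts by their values on the $t_i$.

Let $h$ be a positive integer. For a formal lift $\sigma$ and $\delta \in \Gamma^d$, define
$\sigma_\delta$ by $\sigma_\delta(t_i) = \sigma(t_i) + \pi^h \delta_i$. By \eqref{eq:taylor}, the point
$F_{\sigma_\delta} C' \in Y(E)$ is spanned by the columns of
\[
y(\delta) = \sum_I \frac{\pi^{h|I|} \delta^I}{I!} F_\sigma(\nabla^I y).
\]
The norms of the operators $\nabla^I/I!$ grow at most exponentially in $|I|$. So for large
$h$, the matrix $y(\delta)$ has entries in the Tate algebra $E\langle \delta \rangle$. By
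\eqref{eq:taylor} again, it depends continuously on $(\sigma, C')$ for the Gauss norm.

At $(\tau, C)$ the top block of $y(0)$ is invertible. We can therefore fix $h$ so large that
two things hold for all $(\sigma, C')$ near $(\tau, C)$. First, the top block of $y(\delta)$ is
an invertible constant matrix times a matrix congruent to the identity modulo $\pi$.
Second, $F_{\sigma_\delta} C' \in \calN$ for all $\delta \in \Gamma^d$. Then
\[
f(\delta) = \rho(F_{\sigma_\delta} C') - \rho(C')
\]
is an element of $E\langle \delta \rangle^e$ depending continuously on $(\sigma, C')$. If
$f(\delta) = 0$, then $C'$ is stable under $F_{\sigma_\delta}$.

At $(\tau, C)$ we have $f(0) = 0$. The derivative of $F_{\tau_\delta} C$ with respect to
$\delta_i$ at $0$ is the element of $T_C Y$ sending $F_\tau y$ to $\pi^h F_\tau(\nabla_i y)$. This
is $\pi^h F_\tau$ applied to the value of the second fundamental form at $\partial_i$. By
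Lemma~\ref{lem:submersive}, these derivatives span $T_C Y$. After setting all but $e$
suitable variables equal to zero, the Jacobian matrix $J$ of $f$ at $0$ is thus invertible.
For a sufficiently large integer $b$, the series
\[
g(\eta) = \pi^{-b} J^{-1} f(\pi^b \eta)
\]
then satisfies $g \equiv \eta \pmod{\pi \Gamma \langle \eta \rangle}$. With $b$ fixed, both the
invertibility of $J$ and this congruence persist for $(\sigma, C')$ close enough to
$(\tau, C)$.

Take such a pair with $\sigma$ overconvergent and $C' \in Y(\Ed)$. After shrinking $X$, the
matrix $y(\delta)$ has entries in $A[\delta]^\dagger[1/\pi]$. So does the inverse of its top
block, since $\pi$ lies in the Jacobson radical of $A[\delta]^\dagger$. Hence $g$ has entries in
$A[\eta]^\dagger$ after a further shrinking. By \eqref{eq:hensel}, it has a zero
$\eta \in A^e$. For $\delta = \pi^b \eta$, the lift $\sigma_\delta$ is overconvergent, and $C'$ is an
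$F_{\sigma_\delta}$-stable complement of $S$ defined over $\Ed$.
\end{proof}

\section{Excellent lifts: the Serre--Tate criterion}

In this section $\calO = \ZZ_p$ and $\fu$ is isoclinic of slope $-1$. We finish the proof of
Theorem~\ref{thm:main} by reducing (d) to a computation familiar from the theory of
Serre--Tate coordinates.

The subspace $[\fu, \fu]$ of $\fu$ has slope $-2$, so it is zero. Fix a formal lift $\tau$. By
Lemma~\ref{lem:roots}, there is an $F_\tau$-stable grading
$\fg_{\Et} = \fu_{\Et} \oplus \fl \oplus \fu^-$. Here $\fl = \fq_{\Et} \cap \fq^-$, and $\fu^-$ is the
nilpotent radical of $\fq^-$. Let $z_\tau$ be the unique element of $[\fg, \fg]_{\Et}$ which acts
on the three summands by $-1, 0, 1$. It is fixed by $F_\tau$. Put
\[
Z = \{ z \in [\fg, \fg]_E : [z, \fq] \subseteq \fu, \text{ and } [z,u] = -u \text{ for all } u \in \fu \}.
\]
This set does not depend on $\tau$.

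\begin{lemma} \label{lem:Z}
The set $Z$ is a coset of $\fu$. It is stable under every $F_\tau$, and
$\nabla_i Z \subseteq \fu$. A formal lift $\tau$ satisfies (d) if and only if $F_\tau$ has a fixed
point in $Z$.
\end{lemma}
\begin{proof}
The conditions defining $Z$ are linear equations over $E$ with the solution $z_\tau$ over
$\Et$, so $Z$ is nonempty. Elements of $\fu$ solve the homogeneous equations. Conversely, a
solution of the homogeneous equations normalizes $\fq$, so it lies in $\fq$. Its component in
$\fl$ centralizes $\fl$ and $\fu$, and hence by duality $\fu^-$. This component also lies in
$[\fg, \fg]$, so it vanishes. Thus $Z$ is a coset of $\fu$. Applying $F_\tau$ and $\nabla_i$ to the
defining conditions gives the second assertion.

Since $F_\tau - 1$ is injective on $\fu_{\Et}$, the map $F_\tau$ has a fixed point in $Z$ if and only
if $z_\tau$ is defined over $E$. This certainly holds if $M^{>s}$ is defined over $E$.
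Conversely, if $z_\tau$ is defined over $E$, then so is its centralizer $\fl$. As $\nu \in \fl$,
the projection onto $S$ along $M^{>s}$ is the only projection onto $S$ commuting with $\fl$.
It is thus the unique solution of linear equations over $E$, and so $M^{>s}$ is defined over
$E$.
\end{proof}

The \emph{Serre--Tate extension} of $S$ is the span of $\{1\} \times Z$ in $E \oplus \fg_E$. By
Lemma~\ref{lem:Z}, it is an extension of $E$ by $\fu$ with connection and Frobenius.

\begin{defn} \label{def:versal}
The Serre--Tate extension is \emph{versal} if there are $z \in Z$, a $\Gamma$-lattice
$\Lambda \subseteq \fu$ and a formal lift $\tau$ such that:
\begin{enumerate}
\item[(i)] $\Lambda$ is spanned by $pF_\tau \Lambda$, and $F_\tau z - z \in \Lambda$;
\item[(ii)] $\Lambda$ is spanned by $\nabla_1 z, \dots, \nabla_d z$.
\end{enumerate}
\end{defn}

Condition (i) says that $\Gamma (1,z) \oplus \Lambda$, with Frobenius $pF_\tau$, is an ordinary
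Dieudonn\'e module in which $(1,z)$ lifts the Hodge filtration. Condition (ii) says that its
Kodaira--Spencer map is surjective.

Any lattice $\Lambda$ spanned by $pF_\tau \Lambda$ is stable under the connection. Indeed,
replacing a basis by its image under $pF_\tau$ raises the valuation of the connection matrices
by at least $1$, whereas a change of basis over $\Gamma$ cannot raise a negative valuation. The
same remark shows that $pF_\tau \Lambda$ is horizontal modulo $p\Lambda$.

\begin{prop} \label{prop:versal}
Condition (d) implies that the Serre--Tate extension is versal. The converse holds if $p>2$.
\end{prop}
\begin{proof}
Suppose that $F_\tau z = z$ with $z \in Z$. Then $\partial \mapsto \nabla_\partial z$ is a morphism of
$F$-modules $\Theta \to \fu$. Apply \eqref{eq:sff} over $E$ to the line spanned by $(1,z)$. By
Theorem~\ref{thm:compare} and \eqref{eq:daddezio}, the image of this morphism is $[\Lie P, z]$,
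which contains $[\fu, z] = \fu$. So the $\nabla_i z$ span a lattice $\Lambda$ in $\fu$, and (i) holds
by Lemma~\ref{lem:theta}.

Conversely, let $z, \Lambda, \tau$ be as in Definition~\ref{def:versal}. For $\delta \in \Gamma^d$ put
$\tau_\delta(t_i) = \tau(t_i) + p\delta_i$. Then
\[
F_{\tau_\delta} z - z = (F_\tau z - z) + \sum_i \delta_i \, pF_\tau(\nabla_i z)
+ \sum_{|I| \geq 2} \frac{p^{|I|-1}}{I!} \delta^I \, pF_\tau(\nabla^I z).
\]
The first term lies in $\Lambda$, and the second is a linear surjection $\Gamma^d \to \Lambda$. As
$p>2$, the valuation of $p^{|I|-1}/I!$ is at least $(|I|-1)/2$, so the third term is a convergent
series with coefficients in $p\Lambda$. Successive approximation yields $\delta$ with
$F_{\tau_\delta} z = z$, and Lemma~\ref{lem:Z} gives (d).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:curves} follows from the
theorem and the next lemma, which holds in any dimension.

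\begin{lemma}
If $\fu$ has rank at most $1$, then the Serre--Tate extension is versal.
\end{lemma}
\begin{proof}
The case $\fu = 0$ is trivial, so suppose that the rank is $1$. Fix $\tau$; every lattice in $\fu$
is then spanned by its image under $pF_\tau$. By Proposition~\ref{prop:versal}, we may assume that
$F_\tau$ has no fixed point in $Z$. For $z \in Z$, put $w = F_\tau z - z$, and let $\Lambda_z$ be the
lattice spanned by $w$ and the $\nabla_i z$. If the $\nabla_i z$ span $\Lambda_z$, we are done.

Otherwise $\nabla_i z \in p\Lambda_z$ for all $i$. Since
$\nabla w = (F_\tau \otimes d\tau) \nabla z - \nabla z$, the element $w$ is horizontal modulo $p\Lambda_z$.
Write $w = a \cdot pF_\tau(u)$, where $u$ generates $\Lambda_z$ and $a \in \Gamma$. Then
$da \equiv 0 \pmod{p}$, so the reduction of $a$ is a $p$-th power in $k(X)$. Choose $a' \in \Gamma$
with $\tau(a') \equiv a \pmod{p}$, and put $z' = z - pa'u$. Then
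\[
F_\tau z' - z' = (a - \tau(a')) \, pF_\tau(u) + pa'u
\]
and the $\nabla_i z'$ all lie in $p\Lambda_z$. Thus $\Lambda_{z'} \subseteq p\Lambda_z$. If this step could
be repeated forever, the resulting elements of $Z$ would converge to a fixed point of $F_\tau$. So
the process stops, at an element satisfying (i) and (ii).
\end{proof}

\section{Examples and a counterexample}

Over a finite field, the group $G$ can be read off from the $\ell$-adic theory. Subobjects of an
overconvergent isocrystal extend from dense open subsets \cite[Proposition~5.3.1]{bib:kess}, so $G$
is a form of the arithmetic monodromy group on $X$. The geometric monodromy group, which it
contains, has the same identity component as that of an $\ell$-adic companion \cite{bib:da1}.

\begin{example}
Consider a generically ordinary family of $g$-dimensional abelian varieties with geometric
monodromy group $\Symp_{2g}$, and let $S$ be the unit root part of $H^1$. Then $G_E/Q$ is the
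Lagrangian Grassmannian, so an excellent lift can exist only if $d \geq g(g+1)/2$. For the universal
family, the Serre--Tate lift satisfies (d), so an excellent lift does exist; \cite{bib:am} proves
more precise results about the Serre--Tate lift itself. If instead $X$ is \'etale over the moduli
stack of curves of genus $g \geq 4$, then $d = 3g-3 < g(g+1)/2$. So for every $p$ and every $\calO$,
no overconvergent lift makes even the product of the unit roots overconvergent.
\end{example}

\begin{example}
For odd $p$, the Kloosterman $F$-isocrystal of rank $n$ on the multiplicative group has geometric
monodromy group $\SL_n$ or $\Symp_n$ \cite[Chapter~11]{bib:katz}. For $n \geq 3$ these groups have no
parabolic subgroup of codimension $1$. Hence no proper nonzero step of the slope filtration has an
excellent lift. For the unit root line, this is the phenomenon found by Sperber.
\end{example}

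\begin{example}
Let $M$ have rank $4$ on a curve, with four distinct slopes and geometric monodromy group $\Symp_4$,
as for the mirror quintic family. The formal lift defined by the mirror map, whose construction in a
range of examples is studied by Beukers and Vlasenko \cite{bib:bv}, splits the extension formed by the
first two slopes. No lift with this property is overconvergent. Indeed, by
Corollary~\ref{cor:horizontal} the complementary line would be horizontal, so by \eqref{eq:daddezio} it
would be stable under $P$. But $P$ contains a Borel subgroup of $\Symp_4$, which stabilizes only one
line.
\end{example}

We end with a limit on what can be done without a connection. By \cite{bib:keff}, a horizontal
Frobenius-invariant section of an overconvergent $F$-isocrystal, defined over the completed ring, is
already overconvergent. Corollary~\ref{cor:dejong} might suggest that horizontality is superfluous
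here too. It is not.

\begin{prop}
Let $\calO = \ZZ_p$, $A = W(k)[t]^\dagger$ and $\sigma(t) = t^p$. There are a free $A[1/p]$-module $M$ of
rank $2$, an isomorphism $F \colon \sigma^* M \to M$, and an element $v$ of $(M \otimes E) \setminus M$ with
$Fv = v$.
\end{prop}
\begin{proof}
Put $Fe_1 = pe_1$ and $Fe_2 = e_2 + te_1$. The series $f = \sum_{i \geq 0} p^i t^{p^i}$ satisfies
$f = t + p\sigma(f)$, so $v = e_2 + fe_1$ is fixed by $F$. The radius of convergence of $f$ is $1$, so
$f \notin A[1/p]$.
\end{proof}

This is consistent with Theorem~\ref{thm:parabolic}. In this example $G_\sigma(M)$ has a unipotent
radical of positive slope, so the stabilizer of the slope filtration has more invariants than the
whole group.

\end{document}
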